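\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\wt}{\mathrm{wt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the divisibility by $3$ for unbalanced Boolean functions
with best correlation immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krotov and Vorob'ev proved that an unbalanced Boolean function in $n$ variables
with the largest possible order $2n/3-1$ of correlation immunity changes its value
on equally many edges of the $n$-cube in each direction. They deduced that if its
ones and zeros are in proportion $C:B$, then $3$ divides $CB$.
We give a short elementary proof of both statements. It evaluates one sum of cubes
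in two ways and starts from the definition of correlation immunity, using neither
the Fourier transform nor the structure of the extremal functions.
The versions for the Fourier spectrum and for equitable partitions follow in a few
lines.

\smallskip\noindent
\textbf{Mathematics Subject Classifications:} 06E30, 05B15, 05B30
\end{abstract}

\section{Introduction}\label{s:intro}

This note concerns the Boolean functions that lie on the Fon-Der-Flaass bound.
We call a function $\{0,1\}^n\to\{0,1\}$ \emph{unbalanced} if it takes both values,
but not equally often, and \emph{correlation immune of order $t$} if fixing at most
$t$ of its arguments never changes the proportion of ones.
Fon-Der-Flaass \cite{FDF:bound} showed that these two properties force
$t\le 2n/3-1$, and that in the case of equality the ones and the zeros form an
equitable partition of the $n$-cube (see Section~\ref{s:def}).
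Khalyavin \cite{Khalyavin} extended the bound to orthogonal arrays with repeated
rows. The bound is attained with the proportions $1:3$, $3:5$, and $7:9$ of ones
and zeros, while the proportion $5:11$ is impossible for $n=12$,
see \cite{FDF:12cube}.

Krotov and Vorob'ev \cite[Theorem~5 and Corollary~6]{KV} found the general law behind
these examples. For a function on the bound, the number of edges joining a one to a
zero is the same in all $n$ directions; as a consequence, one term of the proportion
is a multiple of $3$. Their proof, the only one known to us, takes place in the
Fourier domain. It starts from an equitable partition, whose spectrum is concentrated
in the weight $2n/3$, and from a system of quadratic equations for the Fourier
coefficients. A triple sum of coefficients is symmetrized to show that a part of the
spectrum has the same norm for every direction. A second Fourier computation turns
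this norm into a number of edges, and a count over all directions gives the
divisibility. To pass from partitions to Boolean functions, one also needs the
equality case of the theorem of Fon-Der-Flaass.

Here we replace this chain by a single count. Shift the function to have zero mean,
add its values at the two ends of each edge of a fixed direction, and sum the cubes of
the results. The total is zero, because the condition that three bits are equal is
expressed by a polynomial of degree only $2$. On the other hand, the total is an
explicit linear function of the number of edges on which the value changes.
This determines that number, and the formula has $3$ in its denominator.

Two ideas in the argument have earlier sources.
The first is to consider triple products. It underlies Khalyavin's proof of the bound
(see \cite{Khalyavin} and \cite[Sect.\,10.8]{Potapov}), which uses that three
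words of weight greater than $2n/3$ cannot sum to zero, and it also underlies the
proof in \cite{KV}. Our equality \eqref{eq:zero} can be viewed as Khalyavin's
observation applied in dimension $n-1$, after summation along one direction.
The second idea is to split a monomial into three groups of variables and select a
group of small degree. It is borrowed from the work on cap sets \cite{CLP,EG}, in the
symmetric form given by Tao \cite{Tao}.
What we contribute is the proof; the statements are due to Krotov and Vorob'ev.
The computer classifications in the $12$-cube that occupy the rest of \cite{KV}
are separate results and are not treated here.

Section~\ref{s:def} fixes the notation and recalls why equitable partitions are
correlation immune. The theorem and its corollaries are proved in
Section~\ref{s:main}. No result from the literature is assumed, apart from the
Fourier expansion and Parseval's identity for the spectral statement.

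\section{Definitions and basic facts}\label{s:def}

The \emph{$n$-cube} $Q_n$ has vertex set $\{0,1\}^n$. Its edges of \emph{direction}
$i$ are the pairs $\{\bar x,\bar x+\bar e_i\}$, where $\bar e_i$ is the $i$-th unit
vector and words are added modulo $2$. Each vertex lies in exactly one edge of each
direction. A \emph{face of codimension $k$} is obtained by prescribing the values of
$k$ coordinates. Unless a range is indicated, sums are over all of $\{0,1\}^n$.

We identify a nonconstant Boolean function with the partition $(C_0,C_1)$, where
$C_0$ is its set of ones and $C_1$ is its set of zeros. As in \cite{KV}, an edge
meeting both cells is \emph{composite}. Choose positive integers $b$ and $c$ with
$|C_0|:|C_1|=c:b$; the partition is unbalanced exactly when $b\ne c$.
The \emph{associated function} $f$ equals $b$ on $C_0$ and $-c$ on $C_1$.
Since $|C_0|=2^nc/(b+c)$ and $|C_1|=2^nb/(b+c)$, we have
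\begin{equation}\label{eq:moments}
\sum_{\bar x}f(\bar x)^2=2^nbc,\qquad \sum_{\bar x}f(\bar x)^3=2^nbc(b-c).
\end{equation}
Correlation immunity of order $t$ says that $f$ sums to zero over every face of
codimension at most $t$. A monomial $x_{j_1}\cdots x_{j_k}$ with $k\le t$ is the
indicator of such a face, so
\begin{equation}\label{eq:ci}
\sum_{\bar x}f(\bar x)M(\bar x)=0
\qquad\mbox{for every monomial $M$ of degree at most $t$.}
\end{equation}

The remaining notions serve only to state the results in the forms used
in \cite{KV}. The functions $\chi_{\bar y}(\bar x)=(-1)^{x_1y_1+\dots+x_ny_n}$ form an
orthogonal basis, and the \emph{Fourier coefficients} of $f$ are defined by
$f=\sum_{\bar y}\widehat f(\bar y)\chi_{\bar y}$.
The \emph{weight} $\wt(\bar y)$ is the number of ones in $\bar y$.
The partition $(C_0,C_1)$ is \emph{equitable} with \emph{quotient matrix}
$[[a,b],[c,d]]$ if each vertex of $C_0$ has $a$ neighbors in $C_0$ and $b$ in $C_1$,
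while each vertex of $C_1$ has $c$ neighbors in $C_0$ and $d$ in $C_1$.
In this case $b|C_0|=c|C_1|$, both sides being the number of composite edges, so we
may and do define $f$ by these $b$ and $c$. An equitable partition \emph{attains the
correlation-immunity bound} if $b\ne c$ and $a-c=-n/3$.
The following fact is standard, see e.g.\ \cite{FDF:bound}.

\begin{lemma}\label{l:eq}
An equitable partition of $Q_n$ with $a-c=-n/3$ is correlation immune of order
$2n/3-1$.
\end{lemma}

\begin{proof}
The sum of $f$ over the neighbors of $\bar x$ is $(a-c)f(\bar x)$, so $f$ is an
eigenvector of the adjacency matrix with eigenvalue $-n/3$. The eigenvalue of
$\chi_{\bar y}$ is $n-2\,\wt(\bar y)$. Hence $f$ is orthogonal to all $\chi_{\bar y}$
with $\wt(\bar y)<2n/3$. The indicator of a face of codimension $k<2n/3$ is a product
of $k$ factors $(1\pm\chi_{\bar e_j})/2$ and therefore a linear combination of such
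$\chi_{\bar y}$.
\end{proof}

\section{The necessary condition}\label{s:main}

By Lemma~\ref{l:eq}, the next theorem applies in particular to every equitable
partition attaining the correlation-immunity bound. As the values in it do not
depend on $i$, it contains both claims of \cite[Theorem~5]{KV}.

\begin{theorem}\label{th:main}
Let $(C_0,C_1)$ be an unbalanced partition of $Q_n$ that is correlation immune of
order $t\ge 2n/3-1$, let $|C_0|:|C_1|=c:b$, and let $f$ be the associated function.
Then for every $i\in\{1,\ldots,n\}$,
\begin{itemize}
\item[\rm(i)] the number of composite edges of direction $i$ is
$\displaystyle m_i=\frac{2^{n+2}\,bc}{3(b+c)^2}$\textup;
\item[\rm(ii)] $\displaystyle\sum_{\bar y:\,y_i=0}\widehat f(\bar y)^2=\frac{bc}{3}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Denote by $E_i$ the set of edges of direction $i$. The real polynomial
$$
P(\bar x,\bar y,\bar z)=\prod_{j\ne i}\big(x_jy_jz_j+(1-x_j)(1-y_j)(1-z_j)\big)
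$$
equals $1$ if the vertices $\bar x$, $\bar y$, $\bar z$ belong to one edge from $E_i$,
and $0$ otherwise. The cubic terms in each factor cancel, so
$\deg P\le 2(n-1)<3(t+1)$. Thus every monomial of $P$ has degree at most $t$ in
$\bar x$, in $\bar y$, or in $\bar z$. Summing over that word first and using
\eqref{eq:ci}, we get
\begin{equation}\label{eq:zero}
\sum_{\{\bar u,\bar v\}\in E_i}\big(f(\bar u)+f(\bar v)\big)^3
=\sum_{\bar x,\bar y,\bar z}f(\bar x)f(\bar y)f(\bar z)P(\bar x,\bar y,\bar z)=0.
\end{equation}
Now apply the identity $(p+q)^3=4(p^3+q^3)-3(p+q)(p-q)^2$ to the left side.
The product $(p+q)(p-q)^2$ is $(b-c)(b+c)^2$ on a composite edge and $0$ on any other
edge. So, by \eqref{eq:moments},
$$
4\cdot 2^nbc(b-c)-3m_i(b-c)(b+c)^2=0,
$$
and it remains to cancel $b-c\ne0$.

(ii) Put $f'(\bar x)=f(\bar x+\bar e_i)$. Then
$(f+f')/2=\sum_{\bar y:\,y_i=0}\widehat f(\bar y)\chi_{\bar y}$.
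By Parseval's identity, \eqref{eq:moments}, and (i),
$$
\sum_{\bar y:\,y_i=0}\widehat f(\bar y)^2
=\frac1{2^n}\sum_{\bar x}\Big(\frac{f^2+f'^{\,2}}2-\frac{(f-f')^2}4\Big)(\bar x)
=bc-\frac{m_i(b+c)^2}{2^{n+1}}=\frac{bc}3. \qedhere
$$
\end{proof}

\begin{corollary}\label{c:div}
If an unbalanced Boolean function in $n$ variables is correlation immune of order
$2n/3-1$ and its ones and zeros are in proportion $C:B$, with $C$ and $B$ integers,
then $3$ divides $CB$. For an equitable partition with quotient matrix $[[a,b],[c,d]]$
attaining the correlation-immunity bound, $3$ divides $b/\gcd(b,c)$ or $c/\gcd(b,c)$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:main}(i) gives $2^{n+2}BC=3m_1(B+C)^2$, which proves the first claim.
For the second, use Lemma~\ref{l:eq} and take $B=b/\gcd(b,c)$, $C=c/\gcd(b,c)$.
\end{proof}

For example, $3$ divides neither $5\cdot11$ nor $13\cdot19$. This rules out all
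multiples of the quotient matrices $[[1,11],[5,7]]$ and $[[5,19],[13,11]]$, as in
\cite[Corollary~7]{KV}. For the matrix $[[3,9],[7,5]]$, Theorem~\ref{th:main}(ii)
gives the value $21$ used in the classification in \cite[Sect.\,5]{KV}.

\begin{remark}
The theorem of Fon-Der-Flaass was not used above, and it can be recovered from
Theorem~\ref{th:main}. Summing (ii) over $i$ and using
$\sum_{\bar y}\widehat f(\bar y)^2=bc$, we find
$$
\sum_{\bar y}\Big(\wt(\bar y)-\frac{2n}3\Big)\widehat f(\bar y)^2=0.
$$
Since $\chi_{\bar y}(\bar x)=\prod_{j:\,y_j=1}(1-2x_j)$, it follows from
\eqref{eq:ci} that $\widehat f(\bar y)\ne0$ only if $\wt(\bar y)\ge t+1\ge2n/3$.
So no term of the sum is negative, and all nonzero coefficients have weight exactly
$2n/3$. Therefore $t=2n/3-1$, and $f$ is an eigenvector with eigenvalue $-n/3$.
As $f$ takes two values, the eigenvector equation determines the number of neighbors
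of a vertex in each cell from the cell of that vertex; that is, the partition is
equitable.
\end{remark}

\end{document}
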